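# Traces of truncated smooth function spaces and the cost of linear extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the traces of truncated Besov and Triebel–Lizorkin spaces for all values of the parameters, and we decide when a bounded linear extension operator exists. For $p<1$ and critical smoothness there is none. In this case we compute the exact amount of logarithmic smoothness that a linear extension must lose.

## 1. Introduction

A trace theorem answers three questions: whether the trace exists, what the trace space is, and whether the trace has a bounded linear right inverse. For classical Besov and Triebel–Lizorkin spaces on $\mathbb R^d$ and traces on a hyperplane, the answers are standard when $s>\frac1p+(d-1)(\frac1p-1)_+$.

The critical line is harder. For $1\le p<\infty$ the trace space of $B^{1/p}_{p,1}(\mathbb R^d)$ is $L_p(\mathbb R^{d-1})$, and there is no linear extension. This is due to Peetre [Pe] and Burenkov–Gol'dman [BG]; Chikalov [Ch] has recently proved a version on metric measure spaces. For $p<1$ the critical traces were studied by Johnsen [Jo], and Farkas, Johnsen and Sickel identified them as approximation spaces. They left open whether linear extension is possible in the borderline cases not covered by [Pe, BG]; see [FJS, Section 3.2].

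Domínguez and Tikhonov introduced truncated spaces and showed that a little logarithmic smoothness restores linearity. Their trace theorem [DT, Theorem 17.1] says that
$$
\operatorname{Tr}\,T^{b+1/q}_qB^{1/p}_{p,1}(\mathbb R^d)=\mathbf B^{0,b}_{p,q}(\mathbb R^{d-1}),\qquad 1\le p\le\infty,\quad b>-1/q, \tag{1.1}
$$
with a bounded linear extension operator. It is confined to Besov spaces, to $p\ge1$, and to the inner index $1$. The goal of this paper is to remove all three restrictions. The results are as follows.

1. *Traces.* Theorem 3.1 gives necessary and sufficient conditions for the existence of the trace, and identifies the trace space. It covers all three truncated scales, all parameters and all codimensions. For instance, if $p\ge1$, then
$$
\operatorname{Tr}T^b_rB^{1/p}_{p,q}=\mathbf B^{0,b-1/q'-1/r}_{p,r}\quad(b>1/q'),\qquad
\operatorname{Tr}T^b_rF^{1/p}_{p,q}=\mathbf B^{0,b-1/p'-1/r}_{p,r}\quad(b>1/p').
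$$

2. *Linear extension.* Theorem 4.1 lists all cases in which a linear extension exists. On the critical line with $p<1$ it never does, however large the logarithmic smoothness is. In particular, this settles the question of Farkas, Johnsen and Sickel for isotropic spaces.

3. *The cost of linearity.* For $p<1$ on the critical line, a linear extension becomes possible if one gives up $\delta$ units of logarithmic smoothness. Theorem 4.2 finds the least $\delta$. For $T^b_rB^s_{p,q}$ it is
$$
\min\Big\{1,\frac1q\Big\}+\Big|\frac1p-\frac1q\Big|,
$$
and for both Triebel–Lizorkin scales it is $1$. Among operators commuting with translations, the least values are $1/\min\{p,q\}$ and $1/p$, respectively. So the usual Littlewood–Paley extension is in general not optimal. The optimal operator uses weights given by Riesz products.

The reduction to series of entire functions in Section 3 follows [Jo, FJS], and the independence of $q$ in the $F$-case is an idea of Frazier and Jawerth [FJ2]. The lacunary de la Vallée Poussin decomposition comes from the proof of (1.1). For non-truncated spaces with $p\ge1$, traces under generalized smoothness go back to Gol'dman [Go] and Kalyabin [Ka]. For classical smoothness, $L_p$-valued traces with $p<1$ are treated in [FJ1, Sc]. No novelty is claimed for those special cases of Theorem 3.1. The main new arguments are in Sections 5 and 6.

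*Notation.* Throughout, $d=n+m$ with $n,m\ge1$, and $x=(x',x'')\in\mathbb R^n\times\mathbb R^m$. We put
$$
\bar p=\min\{1,p\},\qquad \frac1{p'}=\Big(1-\frac1p\Big)_+,\qquad \sigma=n\Big(\frac1p-1\Big)_+,\qquad I_j=\{2^j-1,\dots,2^{j+1}-2\}.
$$
The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the fixed parameters. The spectrum of a function is the support of its Fourier transform.

## 2. A quick review of truncated spaces and entire functions

Fix a smooth radial function $\varphi_0$ with $0\le\varphi_0\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$. In any dimension, set
$$
V_kf=(\varphi_0(2^{-k}\cdot)\widehat f\,)^\vee,\qquad V_{-1}=0,\qquad f_k=V_kf-V_{k-1}f .
$$
On $\mathbb R^n$ we have $V_kg=\Phi_k*g$, where $\widehat\Phi=\varphi_0$ and $\Phi_k=2^{kn}\Phi(2^k\cdot)$. We write $\Phi_{k,y}=\Phi_k(\cdot-y)$. The corresponding kernels on $\mathbb R$ are denoted by $\theta$ and $\theta_k$.

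Let $0<p,q,r\le\infty$ and $s,b\in\mathbb R$, with $p<\infty$ in the $F$-cases. For a sequence $a$, put
$$
\|a\|_{T^b_r\ell_q}=\big\|\big(2^{jb}\|a\|_{\ell_q(I_j)}\big)_{j\ge0}\big\|_{\ell_r}.
$$
The truncated spaces of [DT] are the quasi-Banach spaces of tempered distributions on $\mathbb R^d$ defined by
$$
\begin{aligned}
\|f\|_{T^b_rB^s_{p,q}}&=\big\|(2^{ks}\|f_k\|_p)_k\big\|_{T^b_r\ell_q},\\
\|f\|_{T^b_rF^s_{p,q}}&=\Big\|\Big(2^{jb}\big\|\,\|(2^{ks}f_k)_k\|_{\ell_q(I_j)}\big\|_p\Big)_j\Big\|_{\ell_r},\\
\|f\|_{\mathfrak T^b_rF^s_{p,q}}&=\big\|\,\|(2^{ks}f_k)_k\|_{T^b_r\ell_q}\big\|_p .
\end{aligned}
$$
They do not depend on $\varphi_0$. For $r=q$ the first and third are the logarithmic spaces $B^{s,b}_{p,q}$ and $F^{s,b}_{p,q}$; see [DT, Section 3].

From now on $X$ is any of the three spaces, and
$$
\tau=s-\frac mp,\qquad
(u,v)=\begin{cases}(q,r)&\text{if }X=T^b_rB^s_{p,q},\\ (p,r)&\text{if }X=T^b_rF^s_{p,q},\\ (p,p)&\text{if }X=\mathfrak T^b_rF^s_{p,q}.\end{cases}
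$$

Let $\mathcal E_k$ be the closed subspace of $L_p(\mathbb R^n)$ formed by the bounded functions with spectrum in $\{|\xi|\le2^{k+1}\}$. We use the following standard inequalities; see [Tr, Sections 1.3–1.6]. For $h\in\mathcal E_k$,
$$
\|h\|_{p_1}\lesssim2^{kn(1/p-1/p_1)}\|h\|_p,\qquad p\le p_1\le\infty, \tag{2.1}
$$
$$
\sum_Q\sup_Q|h|^p\lesssim2^{kn}\|h\|_p^p,\qquad p<\infty, \tag{2.2}
$$
where $Q$ runs over the dyadic cubes of side $2^{-k}$. The convolution inequality for entire functions gives
$$
\|V_kh\|_p\lesssim2^{(\mu-k)\sigma}\|h\|_p,\qquad h\in\mathcal E_\mu,\quad\mu\ge k-1. \tag{2.3}
$$
Finally, let $p<\infty$ and $A>d/p$, and let $h_k$ be functions on $\mathbb R^d$ with spectrum in $\{|\xi|\le2^{k+1}\}$. Peetre's maximal inequality reads
$$
\Big\|\sup_k\sup_y\frac{|h_k(\cdot-y)|}{(1+2^k|y|)^A}\Big\|_p\lesssim\Big\|\sup_k|h_k|\Big\|_p. \tag{2.4}
$$

Let $\omega_M(g,t)_p$ be the modulus of smoothness of order $M\in\mathbb N$. For $0<\tau<M$ and $\gamma\in\mathbb R$, define subspaces of $L_p(\mathbb R^n)$ by
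$$
\begin{aligned}
\|g\|_{T^b_v\mathbf B^\tau_{p,u}}&=\|g\|_p+\big\|(2^{k\tau}\omega_M(g,2^{-k})_p)_k\big\|_{T^b_v\ell_u},\\
\|g\|_{\mathbf B^{0,\gamma}_{p,v}}&=\|g\|_p+\big\|((1+k)^\gamma\omega_1(g,2^{-k})_p)_k\big\|_{\ell_v}.
\end{aligned}
$$
Put $e_0(g)=\|g\|_p$ and $e_k(g)=\inf_{h\in\mathcal E_{k-1}}\|g-h\|_p$ for $k\ge1$. The direct and inverse approximation theorems hold for all $0<p\le\infty$ [KT, Properties 12 and 13]:
$$
e_{k+1}(g)\lesssim\omega_M(g,2^{-k})_p\lesssim\Big(\sum_{\mu\le k}\big(2^{-(k-\mu)M}e_\mu(g)\big)^{\bar p}\Big)^{1/\bar p}.
$$
By Lemma A.1(i) in the appendix and the monotonicity of $e_k(g)$, they imply
$$
\|g\|_{T^b_v\mathbf B^\tau_{p,u}}\asymp\|(2^{k\tau}e_k(g))_k\|_{T^b_v\ell_u},\qquad
\|g\|_{\mathbf B^{0,\beta-1/v}_{p,v}}\asymp\|(2^{j\beta}e_{2^j-1}(g))_j\|_{\ell_v}\quad(\beta>0). \tag{2.5}
$$

## 3. Trace operator

We say that *the trace exists* on $X$ if the series
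$$
\operatorname{Tr}f=\sum_{k\ge0}f_k(\cdot,0)
$$
converges in $L_p(\mathbb R^n)$ for every $f\in X$. We say that *the distributional trace exists* if it converges in $\mathcal S'(\mathbb R^n)$ for every $f\in X$. The space $\operatorname{Tr}X$ carries the quotient quasi-norm.

**Theorem 3.1.** *Let $\beta=b-(1/\bar p-1/u)_+$. The trace exists on $X$ if and only if one of the following conditions holds.*

(a) *$\tau>0$. Then $\operatorname{Tr}X=T^b_v\mathbf B^\tau_{p,u}(\mathbb R^n)$.*

(b) *$\tau=0$ and $\beta>0$. Then $\operatorname{Tr}X=\mathbf B^{0,\beta-1/v}_{p,v}(\mathbb R^n)$.*

(c) *$\tau=\beta=0$ and $v\le\bar p$. Then $\operatorname{Tr}X=L_p(\mathbb R^n)$, to be read as the space of bounded uniformly continuous functions if $p=\infty$.*

*If $p\ge1$, the same conditions characterize the existence of the distributional trace. If $p<1$, the distributional trace exists if and only if*
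$$
\tau>\sigma,\qquad\text{or}\qquad\tau=\sigma,\ b>1/u',\qquad\text{or}\qquad\tau=\sigma,\ b=1/u',\ v\le1 .
$$
*Whenever it exists, it coincides with the trace.*

**Remark 3.2.** Formula (1.1) is case (b) with $p\ge1$ and $u=1$. The counterexamples below are Schwartz functions. Hence, when the conditions fail, restriction on $\mathcal S(\mathbb R^d)$ has no continuous extension to $X$ with values in $L_p$ or $\mathcal S'$, respectively.

The proof relies on two lemmas. Let $\mathcal U$ be the space of sequences $G=(g_k)_{k\ge0}$, $g_k\in\mathcal E_k$, with
$$
\|G\|_{\mathcal U}=\|(2^{k\tau}\|g_k\|_p)_k\|_{T^b_v\ell_u}<\infty .
$$
Fix $\psi\in\mathcal S(\mathbb R^m)$ with $\psi(0)=1$ and spectrum in $\{0.8\le|\xi''|\le0.9\}$.

**Lemma 3.3.** *The linear maps*
$$
Rf=(f_k(\cdot,0))_k,\qquad SG(x)=\sum_{k\ge0}g_k(x')\psi(2^{k+3}x'')
$$
*are bounded from $X$ to $\mathcal U$ and from $\mathcal U$ to $X$, respectively. Moreover, $RSG=(0,0,0,g_0,g_1,\dots)$.*

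*Proof.* The $k$-th term of $SG$ has spectrum in $\{\frac34\,2^{k+3}\le|\xi|\le2^{k+3}\}$. By (2.1), its supremum grows at most exponentially in $k$. So the series converges in $\mathcal S'$, and its $k$-th term equals $(SG)_{k+3}$. This gives the formula for $RSG$.

Shifts are bounded on $T^b_v\ell_u$, so the case $p=\infty$ is clear. Let $p<\infty$. We claim that, for $I\subset\mathbb N_0$, $c_k>0$ and $0<\kappa\le\infty$,
$$
\sum_{k\in I}c_k^p2^{-km}\|f_k(\cdot,0)\|_p^p\lesssim\Big\|\sup_{k\in I}c_k|f_k|\Big\|_p^p, \tag{3.1}
$$
$$
\big\|\,\|(c_k(SG)_k)_k\|_{\ell_\kappa(I)}\big\|_p^p\lesssim\sum_{k\in I,\ k\ge3}c_k^p2^{-km}\|g_{k-3}\|_p^p. \tag{3.2}
$$

On the shell $2^{-k-1}<|x''|\le2^{-k}$, the quantity $c_k|f_k(x',0)|$ is dominated by the maximal function in (2.4) with $h_k=c_kf_k$. The shells are disjoint, and (3.1) follows.

For (3.2), let $\eta(y)=|y|^{-m/(2p)}(1+|y|)^{-m/p}$, which belongs to $L_p(\mathbb R^m)$. The sequence $(\psi(2^ky)/\eta(2^ky))_k$ is bounded in $\ell_\kappa$, uniformly in $y\ne0$. Hence
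$$
\|(c_k(SG)_k(x))_k\|_{\ell_\kappa(I)}^p\lesssim\sum_{k\in I,\ k\ge3}c_k^p|g_{k-3}(x')|^p\eta(2^kx'')^p,
$$
and we integrate in $x$.

For $T^b_rB^s_{p,q}$, apply (3.1) and (3.2) to singletons $I$. For $T^b_rF^s_{p,q}$, take $I=I_j$, $c_k=2^{ks}$ and $\kappa=q$. For $\mathfrak T^b_rF^s_{p,q}$, take $I=\mathbb N_0$, $c_k=2^{ks}(1+k)^b$ and $\kappa=\min\{q,r\}$. ∎

**Lemma 3.4.** *Every $h\in\mathcal E_{2^j}$ can be written as $h=\sum_{k\in I_{j+2}}g_k$, where $g_k\in\mathcal E_k$ depends linearly on $h$ and*
$$
\|(\|g_k\|_p)_k\|_{\ell_u}\lesssim2^{-j(1/\bar p-1/u)_+}\|h\|_p .
$$

*Proof.* Let $N=2^{j+2}=|I_{j+2}|$. If $u\le\bar p$, use a single term. If $p\ge1$ and $u>1$, take $g_k=h/N$.

Now let $p<1$ and $u>p$. Put $\lambda=2^j+j+2$, so that $\lambda\le\min I_{j+2}$, and define
$$
\chi_k(x)=\sum_{l\equiv k\ (\mathrm{mod}\ N)}\theta(2^\lambda x_1-l),\qquad g_k=\chi_kh .
$$
By Poisson's formula, $\sum_{k\in I_{j+2}}\chi_k=1$. Also $g_k\in\mathcal E_\lambda\subset\mathcal E_k$. The function $|\chi_k|^p$ has period $2^{-2^j}$ and mean at most $\|\theta\|_p^p/N$. So (2.2) gives $\|g_k\|_p^p\lesssim\|h\|_p^p/N$, as required. ∎

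*Proof of Theorem 3.1.* By Lemma A.1(iii), one of (a)–(c) holds exactly when
$$
\|(2^{-k\tau}a_k)_k\|_{\ell_{\bar p}}\lesssim\|a\|_{T^b_v\ell_u}. \tag{3.3}
$$
Likewise, the conditions stated for the distributional trace are equivalent to
$$
\|(2^{k(\sigma-\tau)}a_k)_k\|_{\ell_1}\lesssim\|a\|_{T^b_v\ell_u}. \tag{3.4}
$$

*Sufficient conditions.* Let $G\in\mathcal U$. Under (3.3), the series $\sum g_k$ converges in $L_p$. Condition (3.4) implies (3.3), and by (2.1) it also gives convergence in $L_{\max\{1,p\}}$, to the same limit. Now take $G=Rf$.

*Necessary conditions.* If either trace exists, the uniform boundedness principle shows that the partial sums are equicontinuous on $X$. We test them on $SG$, with $G$ built from a finitely supported sequence $a\ge0$.

Take $g_k=2^{-k\tau}a_k\Phi$ if $p\ge1$, and $g_k=2^{k(\sigma-\tau)}a_k\Phi_k$ if $p<1$. Pair $\sum g_k$ with a Schwartz function that equals $1$ at the origin and has spectrum in the unit ball. This shows that (3.4) is necessary for the distributional trace. For $p\ge1$ it is then also necessary for the trace, and it coincides with (3.3).

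For the trace with $p<1$, take $g_k=2^{-k\tau}a_k\Phi(\cdot-y_k)$ and move the points $y_k$ far apart. This gives (3.3).

*The trace space.* By Lemma 3.3,
$$
\|g\|_{\operatorname{Tr}X}\asymp\inf\Big\{\|G\|_{\mathcal U}:\ g=\sum g_k\text{ in }L_p\Big\}. \tag{3.5}
$$
Any such representation satisfies $e_k(g)^{\bar p}\le\sum_{\mu\ge k}\|g_\mu\|_p^{\bar p}$. Hence $\operatorname{Tr}X$ embeds in the stated space: use (2.5) and Lemma A.1(i) in case (a), (2.5) and Lemma A.1(ii) in case (b), and (3.3) in case (c).

For the converse embeddings we use telescoping sums, with $h_{-1}=0$.

(a) Choose $h_k\in\mathcal E_k$ with $\|g-h_k\|_p\le2e_{k+1}(g)$. Then $g_k=h_k-h_{k-1}$ satisfies $\|g_k\|_p\lesssim e_k(g)$, and (2.5) applies.

(b) Choose $h_j\in\mathcal E_{2^j}$ with $\|g-h_j\|_p\lesssim e_{2^j}(g)$, and split each $h_j-h_{j-1}$ by Lemma 3.4. We obtain a representation of $g$ with
$$
\|G\|_{\mathcal U}\lesssim\|(2^{j\beta}\|h_j-h_{j-1}\|_p)_j\|_{\ell_v}\lesssim\|g\|_{\mathbf B^{0,\beta-1/v}_{p,v}}. \tag{3.6}
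$$

(c) Since $e_k(g)\to0$, there are $j_0<j_1<\cdots$ and $h_i\in\mathcal E_{2^{j_i}}$ with $\|g-h_i\|_p\le2^{-i}\|g\|_p$. Splitting each $h_i-h_{i-1}$ by Lemma 3.4 gives $\|G\|_{\mathcal U}\lesssim\|g\|_p$. ∎

## 4. Linear extension operators

A *linear extension operator* from a space $Y$ into $X$ is a bounded linear map $\operatorname{Ex}:Y\to X$ with $\operatorname{Tr}\operatorname{Ex}g=g$ for all $g\in Y$.

**Theorem 4.1.** *Assume that the trace exists on $X$. There is a linear extension operator from $\operatorname{Tr}X$ into $X$ if and only if one of the following conditions holds.*

(i) *$\tau>\sigma$.*

(ii) *$p\ge1$, $\tau=0$ and $b>1/u'$.*

The next result measures the failure on the critical line for $p<1$. We write $X^b$ for $X$ when $b$ varies and the other parameters stay fixed.

**Theorem 4.2.** *Let $0<p<1$ and $s=d/p-n$, that is, $\tau=\sigma$. Let $b\ge1/u'$ and $\delta\ge0$.*

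(i) *There is a linear extension operator from $\operatorname{Tr}X^{b+\delta}$ into $X^b$ if and only if*
$$
\delta\ge\min\Big\{1,\frac1u\Big\}+\Big|\frac1p-\frac1u\Big| .
$$

(ii) *There is such an operator commuting with the translations of $\mathbb R^n$ if and only if $\delta\ge1/\min\{p,u\}$.*

*The "only if" parts hold for every $b\in\mathbb R$.*

By Theorem 3.1, the assumption $b\ge1/u'$ holds whenever the distributional trace exists on $X^b$. We write down two consequences for non-truncated spaces.

**Corollary 4.3.** *Let $s=\frac1p+(d-1)(\frac1p-1)_+$. The trace on $\mathbb R^{d-1}$ has no bounded linear right inverse for $B^s_{p,q}(\mathbb R^d)$ with $q\le1$, nor for $F^s_{p,q}(\mathbb R^d)$ with $p\le1$.*

These are all the isotropic borderline cases listed in [FJS, Section 3].

**Corollary 4.4.** *Let $p<1$, $s=d/p-n$ and $b,\delta\ge0$. A linear extension operator from $\operatorname{Tr}F^{s,b+\delta}_{p,q}$ into $F^{s,b}_{p,q}$ exists if and only if $\delta\ge1$. It can be chosen to commute with translations if and only if $\delta\ge1/p$.*

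Theorem 4.2 is proved in Sections 5 and 6. By Lemma 3.3, a linear extension operator on $Y$ exists exactly when there are linear maps $T_k:Y\to\mathcal E_k$ such that
$$
g=\sum_kT_kg\ \text{ in }L_p,\qquad\|(2^{k\tau}\|T_kg\|_p)_k\|_{T^b_v\ell_u}\lesssim\|g\|_Y. \tag{4.1}
$$
This correspondence preserves commutation with translations.

For $p<1$, the following lemma replaces vector-valued integration.

**Lemma 4.5.** *Let $p<1$ and $\lambda<\mu$, and let $\mathcal N$ be a continuous seminorm on $\mathcal E_\mu$. Then*
$$
\mathcal N(\Phi_{\lambda,x})\le\int_{\mathbb R^n}|\Phi_\lambda(y-x)|\,\mathcal N(\Phi_{\mu,y})\,dy .
$$

*Proof.* We have $\Phi_\lambda*\Phi_\mu=\Phi_\lambda$. A product of translates of $\Phi_\lambda$ and $\Phi_\mu$ has spectrum in $\{|\xi|<2\pi2^\mu\}$. So Poisson's formula gives, for each $y_0$,
$$
\Phi_{\lambda,x}=2^{-\mu n}\sum_{y\in y_0+2^{-\mu}\mathbb Z^n}\Phi_\lambda(y-x)\,\Phi_{\mu,y}.
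$$
The series converges in $\mathcal E_\mu$. Apply $\mathcal N$ and average over $y_0\in[0,2^{-\mu})^n$. ∎

*Proof of Theorem 4.1. Sufficient conditions.* In case (ii), take $h_j=V_{2^j}g$ in (3.6). The whole construction is then linear.

In case (i), take $T_k=V_k-V_{k-1}$. Let $g=\sum g_\mu$ as in (3.5). Then $T_kg_\mu=0$ for $\mu\le k-2$, and (2.3) gives
$$
(2^{k\tau}\|T_kg\|_p)^{\bar p}\lesssim\sum_{\mu\ge k-1}\big(2^{-(\mu-k)(\tau-\sigma)}\,2^{\mu\tau}\|g_\mu\|_p\big)^{\bar p}.
$$
Lemma A.1(i) yields (4.1).

*Necessary conditions.* Suppose that (4.1) holds with $Y=\operatorname{Tr}X$. Three cases have to be excluded.

*The case $p\ge1$, $\tau=\beta=0$.* We use a Banach space obstruction, in the spirit of [Ch]. Let $Q$ be the unit cube. Choose a normalized weakly null sequence $(h_i)$ in $\operatorname{Tr}X$ supported in $Q$: Rademacher functions if $p<\infty$, and disjoint continuous bumps if $p=\infty$.

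By (3.3), the map $Tg=(T_kg|_Q)_k$ is bounded into $\ell_1(L_p(Q))$. So $(Th_i)$ is weakly null, while $\|Th_i\|\ge1$. Each coordinate of $T$ is compact, by Bernstein's inequality and the Arzelà–Ascoli theorem. Hence $Th_i\to0$ in each coordinate. A subsequence is therefore a small perturbation of a disjointly supported sequence, and so is equivalent to the unit basis of $\ell_1$. That basis is not weakly null, a contradiction.

*The case $p<1$, $\tau<\sigma$.* Fix $k$ and apply Lemma 4.5 with $\mathcal N(g)=\|T_kg\|_1$. For every $\mu\ge1$,
$$
\|T_k\Phi\|_1\le C_k\sup_y\|\Phi_{\mu,y}\|_{\operatorname{Tr}X}\le C_k'(1+\mu)^b2^{\mu(\tau-\sigma)} .
$$
Letting $\mu\to\infty$ gives $T_k\Phi=0$ for all $k$. Thus $\Phi=0$, which is absurd.

*The case $p<1$, $\tau=\sigma$.* This is excluded by the "only if" part of Theorem 4.2(i) with $\delta=0$. ∎

## 5. Construction of optimal extension operators

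The de la Vallée Poussin means of a narrow bump are of comparable normalized size on all lower levels. We insert weights $w_k$ of mean $1$ which, near any given point, concentrate this contribution on a few levels.

**Lemma 5.1.** *Let $0<p<1$. There are step functions $w_k$ on $\mathbb R$, with period $2^{-k}$ and mean $1$, such that*
$$
\sum_{k\in I_j,\ k\le\lambda}|\theta_\lambda*w_k(x)|^p\lesssim2^{jp},\qquad j,\lambda\in\mathbb N_0,\quad x\in\mathbb R. \tag{5.1}
$$

The choice $w_k=1$ would only give the bound $2^j$.

*Proof. Step 1: the weights.* Fix an integer $D>1/p$. Let $\varepsilon$ be the product of the first $D$ Rademacher functions (the Prouhet–Thue–Morse pattern). It is $1$-periodic, takes the values $\pm1$, and is constant on dyadic intervals of length $2^{-D}$. It is orthogonal on $[0,1]$ to every polynomial $P$ of degree less than $D$, because $\int_0^1\varepsilon P$ is the integral of a $D$-fold difference of $P$. Put $\varepsilon_t(x)=\varepsilon(2^{Dt}x)$.

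For $l\in\mathbb N_0$ and $i\ge1$, let $l_i$ be the coefficient of $2^{i-1}$ in the binary expansion of $l$, and set
$$
t_i(l)=2^i(\lfloor2^{-i}l\rfloor+1)+i,\qquad
\pi_{l,0}=1,\qquad\pi_{l,i}=\pi_{l,i-1}\,\big(1+(-1)^{l_i}\varepsilon_{t_i(l)}\big).
$$
The numbers $t_i(l)$ increase strictly with $i$, and $l<t_i(l)\le l+2^{i+1}$. So $\pi_{l,i}$ has mean $1$ and period $2^{-D(l+1)}$. For $k\in I_j$, define
$$
w_k=\pi_{\lfloor k/D\rfloor,\,j}.
$$
This function has the required period and mean.

Call a set of integers $[a2^i,(a+1)2^i)$, $a\in\mathbb N_0$, a *group of order $i$*. For each $x$, exactly one $l$ in such a group has $\pi_{l,i}(x)=2^i$, and the others have $\pi_{l,i}(x)=0$. This follows by induction: $t_i$ is constant on the group, and its two halves carry opposite signs.

*Step 2: partial products.* Fix $j$ and consider only $l<2^{j+1}$. Let $i(l,t)$ be the number of $i\in\{1,\dots,j\}$ with $t_i(l)\le t$, and put $\pi_l^t=\pi_{l,i(l,t)}$. We claim that
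$$
\sum_{l\le t}\pi_l^t(x)^p\lesssim2^{jp}. \tag{5.2}
$$
If $l\le t$ and $i(l,t)=i<j$, then $t<t_{i+1}(l)\le l+2^{i+2}$. These $l$ lie in at most five groups of order $i$, so they contribute at most $5\cdot2^{ip}$. Those with $i(l,t)=j$ lie in two groups of order $j$, and contribute at most $2\cdot2^{jp}$. Summing over $i$ proves (5.2).

*Step 3: smoothing.* Let $t_0=\lfloor\lambda/D\rfloor$. Each $l$ equals $\lfloor k/D\rfloor$ for at most $D$ values of $k$. So it suffices to bound $\sum_{l\le t_0}|\theta_\lambda*\pi_{l,j}(x)|^p$. We have a finite expansion
$$
\pi_{l,j}=\pi_l^{t_0}+\sum_{t\ge t_0}c_{l,t}\,\pi_l^t\,\varepsilon_{t+1},\qquad c_{l,t}\in\{0,\pm1\}.
$$
Let $\mathcal D_t$ be the family of dyadic intervals of length $2^{-D(t+1)}$. On each $\Delta\in\mathcal D_t$, the function $\pi_l^t$ is constant and $\varepsilon_{t+1}$ runs through one period. By (5.2) and the $p$-triangle inequality,
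$$
\sum_{l\le t_0}|\theta_\lambda*\pi_{l,j}(x)|^p\lesssim2^{jp}\bigg(\sum_{\Delta\in\mathcal D_{t_0}}\Big|\int_\Delta\theta_\lambda(x-y)\,dy\Big|^p+\sum_{t\ge t_0}\sum_{\Delta\in\mathcal D_t}\Big|\int_\Delta\theta_\lambda(x-y)\varepsilon_{t+1}(y)\,dy\Big|^p\bigg).
$$
The first sum is bounded, because there $|\Delta|\asymp2^{-\lambda}$. In the second, put $\eta=2^\lambda|\Delta|\asymp2^{-D(t-t_0)}$. Taylor's formula and the vanishing moments bound the integral by
$$
C\eta^{D+1}\big(1+2^\lambda\operatorname{dist}(x,\Delta)\big)^{-2/p}.
$$
The sum over $\Delta\in\mathcal D_t$ is therefore $O(\eta^{(D+1)p-1})$, which is summable in $t$. ∎

*Proof of Theorem 4.2: sufficient conditions.* Let $g=\sum g_\mu$ be a representation as in (3.5) for $X^{b+\delta}$, and put $a_\mu=2^{\mu\sigma}\|g_\mu\|_p$. The assumptions give $b+\delta>(1/p-1/u)_+$. Hence $a\in\ell_p$, and the series converges in $L_1$ by (2.1).

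Regard $w_k$ as a function of $x_1$, and define bounded operators on $L_1$ by
$$
P_kg=V_k(w_kg),\qquad P_{-1}=0,\qquad T_k=P_k-P_{k-1}.
$$
The spectrum of $w_k-1$ lies in $\{|\xi_1|\ge2\pi2^k\}$. Therefore $P_kh=h$ for $h\in\mathcal E_{k-1}$.

Let $k\le\mu+1$ and $W_k=\theta_{\mu+3}*w_k$. The function $(w_k-W_k)g_\mu$ has spectrum in $\{|\xi|\ge6\cdot2^\mu\}$, so $V_k$ annihilates it. Also $W_kg_\mu\in\mathcal E_{\mu+3}$. By (2.3) and (5.1),
$$
\sum_{k\in I_j,\ k\le\mu+1}(2^{k\sigma}\|P_kg_\mu\|_p)^p
\lesssim2^{\mu\sigma p}\int|g_\mu|^p\sum_{k\in I_j,\ k\le\mu+1}|W_k|^p\lesssim2^{jp}a_\mu^p. \tag{5.3}
$$
In particular, $\|g-P_kg\|_p\lesssim(1+k)2^{-k\sigma}\|a\|_{\ell_p}$, so $g=\sum T_kg$ in $L_p$.

Since $T_kg_\mu=0$ for $\mu\le k-2$, (5.3) and Hölder's inequality give
$$
\|(2^{k\sigma}\|T_kg\|_p)_k\|_{\ell_u(I_j)}\lesssim2^{j\gamma}\Big(\sum_{\mu\ge2^j-2}a_\mu^p\Big)^{1/p} \tag{5.4}
$$
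with $\gamma=1+(1/u-1/p)_+$. If we take $w_k=1$ instead, then $T_k$ commutes with translations, and (2.3) gives (5.4) with $\gamma=1/u$.

In both cases $b+\gamma>0$. By Lemma A.1(ii), (4.1) holds on $\operatorname{Tr}X^{b+\delta}$ as soon as $\delta\ge\gamma+(1/p-1/u)_+$. For the two choices of weights, this lower bound equals
$$
1+\Big|\frac1p-\frac1u\Big|\qquad\text{and}\qquad\frac1{\min\{p,u\}},
$$
respectively. The first choice proves (i) for $u\le1$. The second proves (ii), and also (i) for $u\ge1$. ∎

## 6. Lower bounds for linear extension

*Proof of Theorem 4.2: necessary conditions.* Let $b\in\mathbb R$, and suppose that (4.1) holds with $\tau=\sigma$ and $Y=\operatorname{Tr}X^{b+\delta}$. Let $j$ be large and $N=2^j$. No constant below depends on $j$. By (3.5),
$$
\|\Phi_{\mu,y}\|_Y\lesssim N^{b+\delta},\qquad\mu\in I_j. \tag{6.1}
$$

*Step 1: a bump is carried by levels near its own.* Let $\nu\in I_j$ and $g=\Phi_{\nu,x}$, and let $B$ be the ball with centre $x$ and radius $2^{-\nu}$. By (4.1) and (6.1),
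$$
2^{k\sigma}\|T_kg\|_p\lesssim N^\delta(1+|k-\nu|)^{|b|}.
$$
For $k<\nu$, (2.1) also gives $\|T_kg\|_{L_p(B)}\lesssim2^{(k-\nu)n/p}\|T_kg\|_p$. Hence, for all $k$,
$$
\|T_kg\|_{L_p(B)}\lesssim2^{-\nu\sigma}N^\delta\,2^{-|k-\nu|\min\{n,\sigma\}}(1+|k-\nu|)^{|b|}.
$$
On the other hand, $\|g\|_{L_p(B)}\asymp2^{-\nu\sigma}\asymp|B|^{1/p-1}$. Put $\Lambda=C_0j$, where $C_0$ is a large integer. Then the terms with $|k-\nu|>\Lambda$ account for at most half of $\|g\|_{L_p(B)}^p$. Applying Hölder's inequality to the sum of the other terms, we get
$$
\sum_{|k-\nu|\le\Lambda}\|T_k\Phi_{\nu,x}\|_{L_1(B)}\gtrsim1. \tag{6.2}
$$

*Step 2: reduction to finite dimensions.* Choose a set $J$ of $K\asymp N/j$ integers $\nu$ such that the windows $[\nu-\Lambda,\nu+\Lambda]$ are disjoint and lie in $[N,3N/2)$. Let $J'=I_j\cap[3N/2,\infty)$. Fix $A>n/p$, and define
$$
Z_\nu(g,y)=\sum_{|k-\nu|\le\Lambda}\int\frac{|T_kg(x)|}{(1+|x-y|)^A}\,dx,\qquad\nu\in J .
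$$
This is a seminorm in $g$.

Let the points $y_i$ be $1$-separated. For $h\in\mathcal E_k$, splitting into cubes and using (2.2) gives
$$
\sum_i\Big(\int\frac{|h(x)|\,dx}{(1+|x-y_i|)^A}\Big)^p\lesssim\sum_Q\big(2^{-kn}\sup_Q|h|\big)^p\lesssim2^{k\sigma p}\|h\|_p^p .
$$
The windows are disjoint and have length $O(j)$, so (4.1) yields
$$
\Big\|\Big(\big(\textstyle\sum_iZ_\nu(g,y_i)^p\big)^{1/p}\Big)_{\nu\in J}\Big\|_{\ell_u}\lesssim j^{1/p}N^{-b}\|g\|_Y. \tag{6.3}
$$

For $\mu\in J'$, consider the vector $z(\mu,y)=(Z_\nu(\Phi_{\mu,y},y))_{\nu\in J}$. It is continuous in $y$, and its entries are $O(j^{1/p}N^\delta)$ by (6.1) and (6.3). Let $\mathcal K_\mu\subset[0,\infty)^J$ be the compact set of its cluster points as $|y|\to\infty$. These sets have three properties. In the first two, $\omega\in[0,\infty)^J$ is arbitrary.

**(P1)** $\ \max_{z\in\mathcal K_\mu}\langle\omega,z\rangle\gtrsim\sum_\nu\omega_\nu$.

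**(P2)** If $\lambda<\mu$ belong to $J'$, then $\max_{z\in\mathcal K_\lambda}\langle\omega,z\rangle\lesssim\max_{z\in\mathcal K_\mu}\langle\omega,z\rangle$.

**(P3)** For any finite family $z^i\in\mathcal K_{\mu_i}$, with $l_\mu=\#\{i:\mu_i=\mu\}$,
$$
\Big\|\Big(\big(\textstyle\sum_i(z^i_\nu)^p\big)^{1/p}\Big)_{\nu\in J}\Big\|_{\ell_u}\lesssim j^{1/p}N^\delta\,\|(l_\mu^{1/p})_\mu\|_{\ell_u}.
$$

To prove (P1) and (P2), put $\eta_\lambda(y)=|\Phi_\lambda(y)|(1+|y|)^A$, so that $\|\eta_\lambda\|_1\lesssim1$. We have $Z_\nu(g,x)\le(1+|x-y|)^AZ_\nu(g,y)$. Thus Lemma 4.5 gives
$$
Z_\nu(\Phi_{\lambda,x},x)\le\int\eta_\lambda(y-x)\,z_\nu(\mu,y)\,dy,\qquad\lambda<\mu. \tag{6.4}
$$
Multiplying by $\omega_\nu$, summing, and taking the upper limit as $|x|\to\infty$ proves (P2).

For $\lambda=\nu$, the left side of (6.4) is bounded below, by (6.2). Average over $x$ in balls centred at the origin with radii tending to infinity. Since $z_\nu(\mu,\cdot)$ is bounded, the lower limit of its means over these balls is $\gtrsim1$. Multiplying by $\omega_\nu$ and summing proves (P1).

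For (P3) we use the usual averaging over signs to extract the diagonal. Let $y_i$ be $1$-separated, and let $g=\sum_i\epsilon_i\Phi_{\mu_i,y_i}$ with independent random signs $\epsilon_i$. By (3.5),
$$
\|g\|_Y\lesssim N^{b+\delta}\|(l_\mu^{1/p})_\mu\|_{\ell_u}.
$$
Let $\kappa=\min\{p,u\}$. Flipping $\epsilon_i$ changes $g$ by $\pm2\Phi_{\mu_i,y_i}$, so the triangle inequality gives
$$
\mathbb E\,Z_\nu(g,y_i)^\kappa\ge\tfrac12z_\nu(\mu_i,y_i)^\kappa.
$$
Raise (6.3) to the power $\kappa$, take expectations, and apply Jensen's inequality in the normed lattice $\ell_{u/\kappa}(\ell_{p/\kappa})$. This gives (P3) with $z(\mu_i,y_i)$ in place of $z^i$. We can choose the $y_i$ one after another, far apart, with $z(\mu_i,y_i)$ arbitrarily close to $z^i$. So (P3) follows.

*Step 3: part* (i) *for $u\le p$.* Fix $\mu\in J'$. We select points $z^1,z^2,\dots\in\mathcal K_\mu$ greedily. At a given stage, let
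$$
t_\nu=\sum_i(z_\nu^i)^p,\qquad E=\{\nu\in J:t_\nu<K^p\}.
$$
Stop if $|E|<K/2$. Otherwise, use (P1) to add a point $z$ with $\sum_{\nu\in E}z_\nu\gtrsim K$.

The quantity $\sum_\nu\min\{t_\nu,2K^p\}$ never exceeds $2K^{1+p}$. At each step it increases by at least
$$
\sum_{\nu\in E}\min\{z_\nu^p,K^p\}\ge\min\Big\{K^p,\Big(\sum_{\nu\in E}z_\nu\Big)^p\Big\}\gtrsim K^p .
$$
So the process stops after $O(K)$ steps. At that point $t_\nu\ge K^p$ for at least half of the indices, and (P3) gives
$$
K^{1+1/u}\lesssim j^{1/p}N^\delta K^{1/p}.
$$
Letting $j\to\infty$, we obtain $\delta\ge1+1/u-1/p$.

*Step 4: part* (i) *for $u>p$.* Here we need points from many different sets $\mathcal K_\mu$ that are large in the same coordinates. Fix $\rho\in(1,\infty)$ and put $\Psi_\mu=\max_{z\in\mathcal K_\mu}\|z\|_{\ell_\rho}$. By (P1) and the bound on the entries,
$$
K^{1/\rho}\lesssim\Psi_\mu\lesssim Kj^{1/p}N^\delta .
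$$
These values fall into $O(j)$ dyadic ranges. Hence there are $\Psi\gtrsim K^{1/\rho}$ and $J''\subset J'$ with $|J''|\gtrsim N/j$ such that $\Psi\le\Psi_\mu\le2\Psi$ for $\mu\in J''$.

Let $\lambda=\min J''$, and take $z\in\mathcal K_\lambda$ with $\|z\|_{\ell_\rho}=\Psi_\lambda$. Apply (P2) with $\omega_\nu=z_\nu^{\rho-1}$. For each $\mu\in J''$ we obtain $\zeta^\mu\in\mathcal K_\mu$ with $\sum_\nu z_\nu^{\rho-1}\zeta_\nu^\mu\gtrsim\Psi^\rho$. With $\vartheta=\frac{\rho-1}{\rho-p}$, Hölder's inequality gives
$$
\Psi^\rho\lesssim\Big(\sum_\nu z_\nu^{\rho-p}(\zeta_\nu^\mu)^p\Big)^{\vartheta}\Big(\sum_\nu(\zeta_\nu^\mu)^\rho\Big)^{1-\vartheta}.
$$
The last sum is at most $(2\Psi)^\rho$. Therefore $\sum_\nu z_\nu^{\rho-p}(\zeta_\nu^\mu)^p\gtrsim\Psi^\rho$.

Put $H_\nu=\big(\sum_{\mu\in J''}(\zeta_\nu^\mu)^p\big)^{1/p}$. Summing over $\mu$ and using Hölder's inequality again,
$$
|J''|\,\Psi^\rho\lesssim\sum_\nu z_\nu^{\rho-p}H_\nu^p\le(2\Psi)^{\rho-p}\|H\|_{\ell_\rho}^p .
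$$
So $\|H\|_{\ell_\rho}\gtrsim|J''|^{1/p}K^{1/\rho}$. Since $H$ has $K$ entries, this and (P3) give
$$
|J''|^{1/p}K^{\min\{1/\rho,1/u\}}\lesssim\|H\|_{\ell_u}\lesssim j^{1/p}N^\delta|J''|^{1/u}.
$$
Letting $j\to\infty$ and then $\rho\to1$, we obtain $\delta\ge1/p-1/u+\min\{1,1/u\}$.

*Step 5: part* (ii). If the $T_k$ commute with translations, then $z(\mu,y)$ does not depend on $y$. So $\mathcal K_\mu$ is a single point, and by (P1) all its entries are $\gtrsim1$. Apply (P3) first to one point, and then to one point for each $\mu\in J'$. This gives
$$
K^{1/u}\lesssim j^{1/p}N^\delta,\qquad K^{1/u}N^{1/p}\lesssim j^{1/p}N^{\delta+1/u}.
$$
Hence $\delta\ge\max\{1/u,1/p\}$. The proof is complete. ∎

## Appendix A. Auxiliary inequalities for sequences

**Lemma A.1.** *Let $0<u,v\le\infty$, $0<\kappa<\infty$, $b\in\mathbb R$, and $\beta=b-(1/\kappa-1/u)_+$.*

(i) *Shifts are bounded on $T^b_v\ell_u$. For $\epsilon>0$, so is the map*
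$$
a\mapsto\Big(\big(\textstyle\sum_\mu(2^{-\epsilon|k-\mu|}|a_\mu|)^\kappa\big)^{1/\kappa}\Big)_k .
$$

(ii) *If $\beta>0$, then*
$$
\Big\|\Big(2^{j\beta}\big(\textstyle\sum_{\mu\ge2^j-2}|a_\mu|^\kappa\big)^{1/\kappa}\Big)_j\Big\|_{\ell_v}\lesssim\|a\|_{T^b_v\ell_u}.
$$

(iii) *Let $\epsilon\in\mathbb R$. The estimate $\|(2^{-k\epsilon}a_k)_k\|_{\ell_\kappa}\lesssim\|a\|_{T^b_v\ell_u}$ holds if and only if $\epsilon>0$, or $\epsilon=0<\beta$, or $\epsilon=\beta=0$ and $v\le\kappa$.*

*Proof.* (i) The shift by $l$ moves $I_j$ into blocks $I_i$ with $|i-j|\le1+\log_2(1+|l|)$. So its norm grows at most polynomially in $|l|$. The $k$-th entry of the image of $a$ is at most $C\sum_l2^{-\epsilon|l|/2}|a_{k+l}|$. It remains to use that the $\min\{1,u,v\}$-th power of the quasi-norm is subadditive.

(ii) By Hölder's inequality,
$$
\|a\|_{\ell_\kappa(I_j)}\le2^{j(1/\kappa-1/u)_+}\|a\|_{\ell_u(I_j)}. \tag{A.1}
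$$
Now apply (i) on $\ell_v=T^0_v\ell_v$, with $\epsilon=\beta$, to the sequence $(2^{jb}\|a\|_{\ell_u(I_j)})_j$.

(iii) For $\epsilon>0$, use $|a_k|\lesssim(1+k)^{-b}\|a\|_{T^b_v\ell_u}$. For $\epsilon<0$, test on unit vectors. The constant in (A.1) is attained, so for $\epsilon=0$ the estimate is equivalent to $\|(2^{-j\beta}c_j)_j\|_{\ell_\kappa}\lesssim\|c\|_{\ell_v}$. This holds exactly under the stated conditions. ∎

## References

[BG] V. I. Burenkov and M. L. Gol'dman, *On the extension of functions from $L_p$*, Trudy Mat. Inst. Steklov. **150** (1979), 31–51.

[Ch] A. Y. Chikalov, *On the linearity of extension operators for traces of Besov spaces on metric measure spaces: the limiting case*, arXiv:2607.11604.

[DT] O. Domínguez and S. Tikhonov, *Truncated smooth function spaces*, arXiv:2211.01529.

[FJS] W. Farkas, J. Johnsen and W. Sickel, *Traces of anisotropic Besov–Lizorkin–Triebel spaces—a complete treatment of the borderline cases*, Math. Bohem. **125** (2000), 1–37.

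[FJ1] M. Frazier and B. Jawerth, *Decomposition of Besov spaces*, Indiana Univ. Math. J. **34** (1985), 777–799.

[FJ2] M. Frazier and B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. **93** (1990), 34–170.

[Go] M. L. Gol'dman, *Description of traces for certain function spaces*, Trudy Mat. Inst. Steklov. **150** (1979), 99–127.

[Jo] J. Johnsen, *Traces of Besov spaces revisited*, Z. Anal. Anwend. **19** (2000), 763–779.

[Ka] G. A. Kalyabin, *Description of traces for anisotropic spaces of Triebel–Lizorkin type*, Trudy Mat. Inst. Steklov. **150** (1979), 160–173.

[KT] Yu. Kolomoitsev and S. Tikhonov, *Properties of moduli of smoothness in $L_p(\mathbb R^d)$*, J. Approx. Theory **257** (2020); arXiv:1907.12788.

[Pe] J. Peetre, *The trace of Besov space—a limiting case*, Technical report, Lund, 1975.

[Sc] C. Schneider, *Trace operators in Besov and Triebel–Lizorkin spaces*, Z. Anal. Anwend. **29** (2010), 275–302.

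[Tr] H. Triebel, *Theory of Function Spaces*, Birkhäuser, Basel, 1983.
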